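\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\begin{frontmatter}

\title{Kochen-Specker Sets with Few Bases in Four and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every 4-dim Kochen-Specker (KS) set with at most ten tetrads contains a unitary image of the 18-9 set, whatever complex values its vector components take. Hence there are exactly seven such sets up to isomorphism, and the only critical one lies in Peres' 24-24 set. With eleven tetrads, containment in Peres' set fails. We also determine the least number of bases of a KS set in every even dimension $d\ge4$: it is seven if 6 divides $d$, and nine otherwise. In odd dimensions at least nine bases are needed.
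\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

The Kochen-Specker (KS) theorem \cite{ks} is proved by exhibiting orthonormal bases whose vectors cannot be given values 0 and 1 with exactly one 1 in each basis. Such a KS set is called $n$-$m$ if it has $n$ vectors and $m$ bases. Each basis is a measurement that an experiment has to implement, so both numbers are of interest.

In four dimensions, Peres found a 24-24 set \cite{peres}, and Cabello, Estebaranz, and Garc\'{\i}a-Alcaine found an 18-9 set inside it \cite{ceg}. Building on the search for real vectors in \cite{pmmm}, Pavi\v ci\'c, Megill, and Merlet \cite{pmm} showed that all KS sets with at most 23 vectors and with components from $\{-1,0,1\}$ are subsets of Peres' set. They also found that it has six critical subsets. Later work generated whole classes of KS sets from these and other components \cite{wa11,p17,pm18}. No critical set with ten tetrads appeared in the complex 60-105 class \cite{p17}, but a search through one class says nothing about other components.

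For unrestricted components, the strongest results concern the number of vectors. Xu, Chen, and G\"uhne \cite{xcg} and, for the remaining complex case, Bu, Wu, and Xu \cite{bwx} proved that 18 vectors are needed in every dimension. The latter authors also proved that the 18-vector set is unique.

Less is known about the number of bases. Lison\v ek, Badzi\k{a}g, Portillo, and Cabello \cite{lbpc} found a 21-7 set in six dimensions and proved that seven bases are the minimum among symmetric parity proofs. Waegell and Aravind \cite{wa17} constructed sets with seven bases in all dimensions divisible by 6, and with nine bases in all other even dimensions $d\ge4$. They did not prove these numbers minimal. Sets in which each vector lies in two bases have been studied as quantum perfect matchings of graphs. The complete graph $K_5$ has none \cite{cmnr}, and in those of $K_7$ all projectors have rank $d/6$ \cite{planar}.

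In this paper we first remove the restriction on components from the containment result of \cite{pmm} for critical sets, up to the largest number of tetrads for which this is possible (Theorem~\ref{th:four}). The proof uses the theorem of \cite{bwx}. We then determine the structure of KS sets with at most eight bases in any dimension, with no assumption of parity or symmetry (Theorem~\ref{th:eight}). It follows that the numbers obtained by Waegell and Aravind are optimal in every even dimension. This second part relies on no computer result.

\section{Methods}
\label{sec:meth}

We identify proportional vectors. Let $B_1,\dots,B_m$ be distinct orthonormal bases of $\C^d$, $d\ge3$. For $d=4$ we call them tetrads. As in \cite{pmm}, we use the following notions.
\begin{itemize}
\item[1.] A \emph{0-1 state} assigns 0 or 1 to every vector so that each $B_i$ contains exactly one 1.
\item[2.] The bases form a \emph{KS set} if they have no 0-1 state.
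\item[3.] A \emph{subset} is obtained by deleting bases. A KS set is \emph{critical} if no proper subset is a KS set.
\end{itemize}
Two sets are isomorphic if their hypergraphs (MMP diagrams) are. If $m$ is odd and every vector lies in an even number of bases, we have a KS set, called a \emph{parity proof}.

Note that we count every basis that the contradiction uses. Some authors also forbid two 1s on orthogonal vectors that share no listed basis. Our bounds on $m$ do not apply to that way of counting.

Write $[m]=\{1,\dots,m\}$. The \emph{support} of a vector is the set of indices of the bases containing it. Let $\F$ be the family of all supports. For $S\subseteq[m]$, let $P_S$ be the projector onto the span of the vectors with support $S$. Then
\begin{equation}
\sum_{S\ni i}P_S=I\quad(i\in[m]),\qquad
P_SP_T=0\quad(S\ne T,\ S\cap T\ne\emptyset).
\label{eq:proj}
\end{equation}
A 0-1 state exists exactly when $[m]$ can be partitioned into members of $\F$.

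We apply these relations to a single vector. A \emph{system} on a finite set $X$ consists of a vector $\psi\ne0$ and vectors $v_S$, indexed by the nonempty subsets of $X$, such that
\begin{equation}
\sum_{S\ni i}v_S=\psi\quad(i\in X),\qquad
\langle v_S,v_T\rangle=0\quad(S\ne T,\ S\cap T\ne\emptyset).
\label{eq:sys}
\end{equation}
Its \emph{blocks} are the sets $S$ with $v_S\ne0$. It is \emph{solvable} if $X$ can be partitioned into blocks.

A KS set gives unsolvable systems in two ways. For any $\psi\ne0$, the vectors $v_S=P_S\psi$ form one on $[m]$. If $\psi$ lies in the range of $P_R$ for some $R\in\F$, the vectors $P_S\psi$ with $S\cap R=\emptyset$ form one on $[m]\setminus R$. We call the latter a \emph{residual} at $R$. Taking a vector of a KS set as the state is an idea from \cite{ceg,xcg}, where the remaining vectors are counted. We count the remaining bases.

The following two lemmas are proved in \ref{sec:lem}.

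\begin{lemma}\label{lem:five}
Every system on at most four points is solvable. In an unsolvable system on five points, the blocks are exactly the ten pairs. The corresponding vectors have squared length $\|\psi\|^2/4$ and span a space of dimension six.
\end{lemma}

\begin{lemma}\label{lem:graph}
Suppose that an unsolvable system on at most eight points has no block with more than two points. Then there is a set $C$ of five or seven points such that every block meeting $C$ is a pair contained in $C$.
\end{lemma}

We use two known theorems. The first is Tutte's \cite{tutte}: if a multigraph of even order has no perfect matching, then deleting some vertex set $U$ leaves at least $|U|+2$ components of odd order. The second has a computer-assisted proof and is needed only for Theorem~\ref{th:four} and its consequences.

\medskip\noindent
{\bf Theorem BWX} (\cite[Theorems 2 and 3]{bwx}). {\it Let $V$ be a finite set of rays in $\C^4$. Suppose that there is no map $V\to\{0,1\}$ which gives no two orthogonal rays the value 1 and gives a 1 to some ray of every tetrad contained in $V$. Then $|V|\ge18$. If $|V|=18$, then $V$ is a unitary image of the 18 rays of \cite{ceg}.}

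\section{Results}
\label{sec:res}

\subsection{Four dimensions}

We label the vectors of the 18-9 set by $r_{ij}$ and $c_{ij}$, $1\le i,j\le3$. Their components are given in Table~\ref{T:vec} of \ref{sec:add}, and all of them belong to Peres' set. The nine tetrads are
\[
T_{ij}=\{r_{il}:l\ne j\}\cup\{c_{kj}:k\ne i\}.
\]
For distinct vectors, the table gives
\begin{equation}
\begin{gathered}
r_{ij}\perp r_{kl}\iff i=k,\qquad c_{ij}\perp c_{kl}\iff j=l,\\
r_{ij}\perp c_{kl}\iff (i,j)=(k,l)\ \text{ or }\ (i\ne k\text{ and }j\ne l).
\end{gathered}
\label{eq:orth}
\end{equation}
So the maximal orthogonal families are the nine tetrads, the six triples $\{r_{i1},r_{i2},r_{i3}\}$ and $\{c_{1j},c_{2j},c_{3j}\}$, and the nine pairs $\{r_{ij},c_{ij}\}$. This structure is preserved by permutations of either index and by the exchange $r_{ij}\leftrightarrow c_{ji}$.

\begin{theorem}\label{th:four}
Every KS set in $\C^4$ with at most ten tetrads contains a unitary image of the 18-9 set. Hence every critical KS set with at most ten tetrads is unitarily equivalent to a subset of Peres' 24-24 set.
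\end{theorem}

\begin{proof}
We may assume that the set is critical. Let $V$ consist of the vectors that lie in at least two tetrads.

Suppose that a map $V\to\{0,1\}$ gives no two orthogonal vectors the value 1 and puts a 1 in every $B_i\subseteq V$. Each tetrad still without a 1 then has a vector that lies in no other tetrad. Giving the value 1 to one such vector in each of these tetrads produces a 0-1 state. So no such map exists, and Theorem BWX gives $|V|\ge18$.

If $|V|=18$, we may take $V=\{r_{ij},c_{ij}\}$. Suppose that one of the nine tetrads is not among the $B_i$. By symmetry, let it be $T_{33}$. The vectors $c_{21},c_{22},c_{33},r_{23}$ are pairwise non-orthogonal and meet the other eight tetrads. They define a map of the kind just excluded. So our set contains the 18-9 set.

It remains to rule out $|V|\ge19$. Since $2|V|\le4m$, we then have $m=10$. If $n_k$ vectors lie in exactly $k$ tetrads, then
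\[
n_1+\sum_{k\ge3}(k-2)n_k=40-2|V|\le2 .
\]
Call a vector \emph{exceptional} if it does not lie in exactly two tetrads. There are at most two exceptional vectors, and together they occur at most six times in the tetrads.

Let $\Gamma$ be the multigraph on $[10]$ with one edge for each non-exceptional vector, joining the two tetrads that contain it. A perfect matching of $\Gamma$ would be a 0-1 state. By Tutte's theorem, there is a set $U$ such that $\Gamma-U$ has at least $|U|+2$ odd components. For such a component $C$, with $e(C)$ internal edges, put
\[
\beta(C)=4|C|-2e(C).
\]
This even number counts the edges from $C$ to $U$ together with the occurrences of exceptional vectors in the tetrads of $C$. Its sum over the odd components is therefore at most $4|U|+6$, and some odd component $C$ has $\beta(C)\le2$. If $\beta(C)=0$, the tetrads of $C$ form a parity proof, contrary to criticality. Thus $\beta(C)=2$.

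We exclude each possible size of $C$, using the following fact.
\begin{itemize}
\item[$(*)$] At most four vectors can each lie in at least two of three given tetrads.
\end{itemize}
Indeed, any two such vectors share a tetrad, so they are mutually orthogonal.

\emph{$|C|\le3$.} A single point has $\beta=4$. For three points, $(*)$ gives $e(C)\le4$, so $\beta(C)\ge4$.

\emph{$|C|=5$.} The tetrads of $C$ contain at most two vectors that are not internal edges of $C$. Choose $\psi\ne0$ orthogonal to them. The vectors $P_S\psi$, for the pairs $S\subset C$, form a system on $C$. It is unsolvable because all its blocks are pairs. By Lemma~\ref{lem:five}, these vectors span six dimensions, which is impossible in $\C^4$.

\emph{$|C|=7$.} The remaining set $D$ of three points contains $U$ and at least $|U|+1$ odd components, so $|U|\le1$.

If $U=\emptyset$, two occurrences of exceptional vectors are in $C$, and at most four are in $D$. The other places in the three tetrads of $D$ are filled by edges inside $D$. By $(*)$, there are exactly four such edges and exactly four exceptional occurrences. One exceptional vector then lies in at least two tetrads of $D$. Together with the four edges, it contradicts $(*)$.

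If $U=\{u\}$, then $D=\{u,s,s'\}$, and all edges at $s$ and $s'$ go to $u$. Each of $s,s'$ has at least two edges, and $u$ has at most four. So each has exactly two, and there are two exceptional vectors, both lying in $B_s$ and $B_{s'}$. Together with the four edges, they contradict $(*)$.

\emph{$|C|=9$.} Here $U=\emptyset$, and the remaining point has no edges. Its tetrad would consist of four exceptional vectors, but there are at most two.
\end{proof}

The number ten cannot be increased. Critical sets with eleven tetrads outside Peres' set are known \cite{wa11,p17}, and we verify a real example in \ref{sec:add}.

\begin{corollary}\label{cor:count}
Up to isomorphism, there are exactly seven KS sets in $\C^4$ with at most ten tetrads. They are counted in Table~\ref{T:count}.
\end{corollary}

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|ccccc|c|}
\hline
vectors&18&19&20&21&22&\it total\\
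\hline
9 tetrads&1 (1)&&&&&1 (1)\\
10 tetrads&&1 (1)&3 (1)&1 (0)&1 (0)&6 (2)\\
\hline
\end{tabular}
\end{center}
\caption{KS sets in $\C^4$ with at most ten tetrads and arbitrary components. The counts of \cite{pmm} are in parentheses. The 22-10 set is disconnected.}
\label{T:count}
\end{table}

\begin{proof}
By Theorem~\ref{th:four}, such a set is the 18-9 set, possibly with one more tetrad $B$. Its isomorphism type is determined by the intersection $Q$ of $B$ with the 18 vectors. The set $Q$ cannot contain three vectors of one $T_{ij}$, since then $B=T_{ij}$. By (\ref{eq:orth}) and the symmetries, we may take $Q$ to be one of
\[
\{r_{11},r_{12},r_{13}\},\quad
\{r_{11},r_{12}\},\quad \{r_{12},c_{21}\},\quad \{r_{11},c_{11}\},\quad
\{r_{11}\},\quad \emptyset .
\]
All six occur. The first is completed by $(1,0,0,0)$, and the others by a generic orthonormal basis of $Q^\perp$.

To see that they are not isomorphic, note that $B$ is the only tetrad with a vector that lies in no other tetrad. Regard the 18 vectors as the edges of a graph on the nine $T_{ij}$. The three pairs above are then, respectively, two edges of a triangle, two adjacent edges in no common triangle, and two disjoint edges.
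\end{proof}

\subsection{Arbitrary dimension}

\begin{theorem}\label{th:eight}
Every KS set in $\C^d$ has at least seven bases. If it has at most eight, then 6 divides $d$, and the set contains seven bases such that every vector of these bases lies in exactly two of them and any two of them share exactly $d/6$ vectors. In particular, no critical KS set has eight bases.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:five}, applied to a residual at $R\in\F$, gives $|R|\le m-5$. Some support has at least two points, for otherwise the singletons partition $[m]$. Hence $m\ge7$.

Now let $m\le8$, so that every support has at most three points. We first find a set $C$ of seven points such that
\begin{equation}
|S\cap C|\in\{0,2\}\quad\text{for all }S\in\F.
\label{eq:even}
\end{equation}
No set of five points can satisfy (\ref{eq:even}), since its bases would form a KS set with $m=5$.

\emph{Case 1: $\F$ contains no triple.} Choose $\psi$ outside the kernels of all $P_S$, $S\in\F$. The blocks of the system $P_S\psi$ are then the members of $\F$, and Lemma~\ref{lem:graph} supplies $C$.

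In the other cases $m=8$. For a triple $T\in\F$, Lemma~\ref{lem:five} shows that all ten pairs in $[8]\setminus T$ belong to $\F$. As $\F$ contains no partition of $[8]$, we obtain:
\begin{itemize}
\item[$(\dagger)$] The members of $\F$ disjoint from a triple $T\in\F$ are exactly the ten pairs in its complement.
\end{itemize}
In particular, any two triples of $\F$ intersect. We write $678$ for $\{6,7,8\}$, and so on.

\emph{Case 2: $\F$ contains exactly one triple $T$.} Since the bases are distinct, $P_T\ne I$. Let $S\in\F$ with $S\ne T$. If some $\psi\ne0$ lay in the ranges of both $P_S$ and $P_T$, then $S$ would be disjoint from $T$, and the residual at $T$ would have $v_S=\psi$. This contradicts $\|v_S\|^2=\|\psi\|^2/4$. Therefore $P_S(I-P_T)\ne0$.

We can thus choose $\psi$ in the kernel of $P_T$ so that the blocks of the system $P_S\psi$ are exactly the members of $\F\setminus\{T\}$. Let $C$ be the set given by Lemma~\ref{lem:graph}. It meets $[8]\setminus T$, and so contains it by $(\dagger)$. It cannot equal $[8]\setminus T$, since it would be a five-point set satisfying (\ref{eq:even}). Hence $|C|=7$ and $|C\cap T|=2$, which gives (\ref{eq:even}).

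\emph{Case 3: $\F$ contains at least two triples, and all of them contain one pair.} Let this pair be $78$, and let $578,678\in\F$. By $(\dagger)$, $\F$ contains no singleton in $[6]$, and it contains all pairs in $[6]$ except possibly $56$. So $[6]$, and every four-point subset of $[6]$, splits into pairs from $\F$. It follows that $78\notin\F$, that $\{7\}$ and $\{8\}$ are not both in $\F$, and that $\F$ cannot contain $7a$ and $8b$ with distinct $a,b\in[6]$.

Suppose that 7 and 8 both lie in pairs of $\F$. These pairs can then only be $7a$ and $8a$ for a single $a$. Say $\{7\}\notin\F$. Subtracting the identities (\ref{eq:proj}) at 7 and 8 gives $P_{7a}=P_{8a}+P_{\{8\}}$. Multiplication by $P_{8a}$ yields $P_{8a}=0$, a contradiction.

So one of the two points, say 8, lies in no pair of $\F$. Then $\{8\}\in\F$, since otherwise $B_8=B_7$. Hence $\{7\}\notin\F$, and $C=[7]$ satisfies (\ref{eq:even}).

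\emph{Case 4: $\F$ contains triples, and no pair lies in all of them.} If two triples meet in one point, we may take them to be $678$ and $458$. By $(\dagger)$, $\F$ then contains all pairs in $12345$ and in $12367$. Otherwise any two triples share two points. We may then assume that $678,578\in\F$ and that a third triple omits 7, which forces it to be $568$. In this situation $\F$ contains all pairs in $12345$, in $12346$, and in $12347$.

In both situations, any six points of $[7]$ split into three of the listed pairs. So 8 lies in no pair of $\F$. By $(\dagger)$, every triple then contains 8, and no singleton in $[7]$ belongs to $\F$. Again $C=[7]$ satisfies (\ref{eq:even}).

Finally, keep only the seven bases in $C$, and define the $P_S$ with respect to them. These bases form a parity proof in which all supports are pairs. For disjoint pairs $e$ and $f$, Lemma~\ref{lem:five} gives $\|P_f\psi\|^2=\|\psi\|^2/4$ for all $\psi$ in the range of $P_e$. Thus $P_eP_fP_e=P_e/4$, and likewise with $e$ and $f$ exchanged. Therefore
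\[
\operatorname{tr}P_e=4\operatorname{tr}(P_eP_f)=\operatorname{tr}P_f .
\]
The disjointness graph on the 21 pairs is connected, so all $P_e$ have the same rank. By (\ref{eq:proj}) this rank is $d/6$. (This last step is the rank statement of \cite[Lemma 6.2]{planar}.)
\end{proof}

\begin{corollary}\label{cor:min}
The least number of bases of a KS set in $\C^d$ is 7 if 6 divides $d$, and 9 if $d\ge4$ is even and not divisible by 6. For odd $d$ it is at least 9.
\end{corollary}

\begin{proof}
The lower bounds follow from Theorem~\ref{th:eight}. For the upper bounds we recall the construction of \cite{wa17}. For $d=6k$, place $k$ copies of the 21-7 set \cite{lbpc}, in which each vector lies in two bases, in mutually orthogonal subspaces. The unions of corresponding bases form a parity proof with seven bases.

Any other even $d\ge4$ equals $4l+6k$ with $l\ge1$ and $k\ge0$. Take $l$ copies of the 18-9 set and $k$ copies of the 21-7 set, and extend the list of bases of the latter to nine by repeating its first basis twice. The unions of corresponding bases form a parity proof with nine distinct bases.
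\end{proof}

\section{Conclusions}
\label{sec:con}

Up to ten tetrads, no assumption on components is needed to place every critical 4-dim KS set inside Peres' set: the 18-9 set is the only one. With eleven tetrads the containment fails. The nine-tetrad case is a quick consequence of \cite{bwx}, and the new content of Theorem~\ref{th:four} is the exclusion of critical sets with ten tetrads.

In arbitrary dimension, seven is the least number of bases, and every KS set with seven or eight bases contains seven bases that meet in the pattern of the 21-7 set. This settles the least number of bases in all even dimensions.

Two questions remain open here. We have not classified 4-dim KS sets with eleven or more tetrads and unrestricted components, so most entries of the table in \cite{pmm} still have no component-free counterpart. For odd $d\ge7$, there is a gap between our lower bound of nine bases and the constructions with twelve or thirteen in \cite{wa17}.

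\appendix
\section{Proofs of the Lemmas}
\label{sec:lem}

Let $T$ be a block of a system. Taking the inner product of (\ref{eq:sys}) with $v_T$ at a point of $T$ gives $\langle v_T,\psi\rangle=\|v_T\|^2$. At a point $i\notin T$, it then gives
\begin{equation}
\sum_{S\ni i,\ S\cap T=\emptyset}\langle v_T,v_S\rangle=\|v_T\|^2 .
\label{eq:weak}
\end{equation}
In particular, the blocks disjoint from $T$ cover $X\setminus T$. If $|X\setminus T|\le2$, some of them partition it, and the system is solvable.

\subsection{Proof of Lemma~\ref{lem:five}}

If all blocks are singletons, the system is solvable. Together with the preceding remark, this proves the claim for $|X|\le4$. It also shows that an unsolvable system on five points has a pair as a block and has no larger block.

Let $e$ be any pair that is a block, and put $w(S)=\langle v_e,v_S\rangle/\|v_e\|^2$. The blocks inside $X\setminus e$ cover its three points but contain no partition of them. So one of these blocks is a pair. The third point is not a singleton block, so it lies in a second pair. We may therefore write $X\setminus e=\{a,b,c\}$, where $ab$ and $ac$ are blocks, while $\{b\}$ and $\{c\}$ are not. Equation~(\ref{eq:weak}) leaves two possibilities.
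\begin{itemize}
\item[(i)] The pair $bc$ is a block. Then $\{a\}$ is not, and $w(ab)=w(ac)=w(bc)=1/2$.
\item[(ii)] The pair $bc$ is not a block. Then $w(ab)=w(ac)=1$ and $w(\{a\})=-1$, so $\{a\}$ is a block.
\end{itemize}
(The values in (ii) are the weak values of the three-box paradox \cite{av}.)

Suppose that (ii) occurs. Every pair block $f$ avoiding $a$ has the singleton block $\{a\}$ in its complement. So it also falls under (ii), with the same point $a$, and $\langle v_f,v_{\{a\}}\rangle=-\|v_f\|^2$. Now apply (\ref{eq:weak}) with $T=\{a\}$ and $i=b$. Since $\{b\}$ is not a block, this gives $\|v_{\{a\}}\|^2\le0$, a contradiction.

So (i) always holds. Every pair $f$ disjoint from a pair block $e$ is then a block, and $\langle v_e,v_f\rangle=\|v_e\|^2/2$. By symmetry, $\|v_e\|=\|v_f\|$. The disjointness graph on the ten pairs is the Petersen graph, which is connected. Hence all pairs are blocks, their vectors have equal length, and no singleton is a block. Four pairs contain each point, so $\|v_e\|^2=\|\psi\|^2/4$.

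The Gram matrix of the ten vectors is $\|\psi\|^2(2I+A)/8$, where $A$ is the adjacency matrix of the Petersen graph. The eigenvalues of $A$ are $3,1,-2$, with multiplicities $1,5,4$. So the Gram matrix has rank six.\qed

\subsection{Proof of Lemma~\ref{lem:graph}}

Let $G$ be the graph on $X$ whose edges are the pair blocks, and let $L$ be the set of points that are singleton blocks. If $|X|$ is odd, add one new vertex. Add edges so that $L$, together with the new vertex if there is one, becomes a clique. A perfect matching of the resulting graph would give a partition of $X$ into blocks, so there is none.

Apply Tutte's theorem to this graph. At most one of the odd components it provides meets the clique. We thus obtain $U\subseteq X$ and $|U|+1$ odd components of $G-U$ that avoid $L$.

Give each block the positive weight $\|v_S\|^2/\|\psi\|^2$. By (\ref{eq:sys}), the weights at each point sum to 1. So the edges meeting $U$ have total weight at most $|U|$.

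Among our components, one with a single point sends weight 1 to $U$. In one with three points, the vectors of the internal edges are mutually orthogonal. Their sum $u$ satisfies $\langle u,\psi\rangle=\|u\|^2$, so $\|u\|\le\|\psi\|$, and their total weight is at most 1. Such a component therefore sends weight at least $3-2=1$ to $U$.

Since $|X|\le8$, at most one of the $|U|+1$ components has five or more points. The weight bound shows that exactly one does, and that the other $|U|$ use up all the weight at $U$. The large component therefore has no edge to $U$, and it is the required set $C$.\qed

\section{Additional Results}
\label{sec:add}

\begin{table}[h]
{\small\begin{center}
\begin{tabular}{|c|ccc|}
\hline
&$j=1$&$j=2$&$j=3$\\
\hline
$r_{1j}$&$(0,1,0,0)$&$(0,0,1,0)$&$(0,0,0,1)$\\
$r_{2j}$&$(1,1,-1,-1)$&$(1,-1,1,-1)$&$(1,-1,-1,1)$\\
$r_{3j}$&$(1,-1,1,1)$&$(1,1,-1,1)$&$(1,1,1,-1)$\\
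\hline
$c_{1j}$&$(0,0,1,1)$&$(0,1,0,1)$&$(0,1,1,0)$\\
$c_{2j}$&$(1,-1,0,0)$&$(1,0,-1,0)$&$(1,0,0,-1)$\\
$c_{3j}$&$(1,1,0,0)$&$(1,0,1,0)$&$(1,0,0,1)$\\
\hline
\end{tabular}
\end{center}}
\caption{Unnormalised vector components for the 18-9 set.}
\label{T:vec}
\end{table}

To see that Theorem~\ref{th:four} is sharp, put
\[
p=(1,2,0,0),\quad p'=(2,-1,0,0),\quad q=(0,0,1,2),\quad q'=(0,0,2,-1).
\]
In the 18-9 set, replace $T_{11}=\{r_{12},r_{13},c_{21},c_{31}\}$ by the three tetrads
\[
\{r_{12},r_{13},p,p'\},\qquad \{p,p',q,q'\},\qquad \{q,q',c_{21},c_{31}\}.
\]
Every vector still lies in two tetrads, so the result is a 22-11 parity proof.

This set is critical. By Theorem~\ref{th:four}, a proper KS subset would contain nine tetrads in which every vector occurs twice. These would share no vector with the remaining two tetrads, whereas our set is connected.

In any realisation of its hypergraph by distinct vectors of $\C^4$, the five vectors $p,p',c_{21},c_{31},r_{11}$ lie in the plane orthogonal to $r_{12}$ and $r_{13}$. A plane projects injectively onto some pair of coordinates, so it contains at most $(3^2-1)/2=4$ rays with components from $\{-1,0,1\}$. Hence this set is not isomorphic to any subset of Peres' set.

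\end{document}
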